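# From conjugacy classes in the Weyl group to conjugacy classes in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected semisimple group over an algebraically closed field of characteristic $p$. The lifts to $G$ of an elliptic element of the Weyl group lie in one conjugacy class. Adams, He and Nie computed this class when $p$ does not divide the order of the Weyl group. We compute it for every $p$, including the twisted case. We deduce that the resulting map on elliptic classes is always injective, and that it agrees with Lusztig's map on elements of $p$-power order. We also determine the class of every element of the normalizer of a maximal torus.

## 1. Introduction

Let $G$ be a connected semisimple group over an algebraically closed field $k$ of characteristic $p\ge0$. Fix a maximal torus $T$, with normalizer $N$ and Weyl group $W=N/T$. An element of $W$ is *elliptic* if $1$ is not one of its eigenvalues in the reflection representation. The lifts $n_w\in N$ of an elliptic element $w$ are all conjugate (Lemma 1.1). Thus $w\mapsto n_w$ defines a map
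$$\Psi:\{\text{elliptic conjugacy classes of }W\}\longrightarrow\{\text{conjugacy classes of }G\}.$$

Over $\mathbb C$, the values of $\Psi$ in the exceptional types were tabulated in [Bo], [Le] and [RLYG]. Adams, He and Nie [AHN] gave an algorithm for all types, which remains valid when $p\nmid|W|$. DeBacker and Haley [DH] proved that $\Psi$ is injective over $\mathbb C$, and noted that this persists when $p$ does not divide the orders of the lifts. In all of this work $n_w$ is semisimple. For the remaining primes it need not be. Its order is studied in [Z] and [AH], but to our knowledge its class has not been determined in general.

Our main result, Theorem 2.4, computes $\Psi$ with no hypothesis on $p$. We put the complex answer of [AHN] in closed form, as a coweight $\lambda_w$. This coweight gives the semisimple part of $n_w$ by reduction modulo $p$, and the Springer representation of the unipotent part by truncated induction. The recipe fails exactly for certain classes of types $C_n$ and $F_4$ in characteristic $2$, and for these we find the correct replacement for $\lambda_w$.

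There are three applications.

- The map $\Psi$ is injective in every characteristic (Theorem 7.1).
- On elements of $p$-power order, $\Psi$ is Lusztig's map to unipotent classes (Theorem 7.2).
- The class of an arbitrary element of $N$, elliptic or not, is determined (Theorem 8.1).

The theorem of [AHN] over $\mathbb C$ is an input to our proof. The list of exceptions and the proof of injectivity use the classification of elliptic classes.

### 1.1. The twisted case

Fix a pinning, with Borel subgroup $B=TU$, and an automorphism $\delta$ preserving it. We work in $G\rtimes\langle\delta\rangle$ and $W\rtimes\langle\delta\rangle$, and conjugacy always means conjugacy under $G$ or $W$. Let $\Delta$ be the set of roots and $V=X^*(T)\otimes\mathbb Q$. An element $w\in W\delta$ is *elliptic* if $V^w=0$.

**Lemma 1.1.** *The lifts to $N\delta$ of an elliptic element $w\in W\delta$ form one $T$-orbit.*

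*Proof.* This is well known (see [AHN]). Conjugation by $t\in T$ multiplies a lift by $t\,w(t)^{-1}$, and $t\mapsto t\,w(t)^{-1}$ is an isogeny of $T$. ∎

So $\Psi$ is defined on the elliptic classes in $W\delta$. By the lemma it is compatible with central isogenies, and its injectivity does not depend on the isogeny class.

A simply connected $G$ is a product over the $\delta$-orbits of its simple factors. Suppose $\delta$ permutes $G_1,\dots,G_m$ cyclically. Taking the first component of $x^m$ identifies the classes in $(G_1\times\dots\times G_m)\delta$ with those in $G_1\delta^m$, and identifies their centralizers. The same holds for classes in the Weyl group and their orbits on roots. It is therefore enough to treat simple groups.

## 2. The formula

Assume $G$ is simple and $w\in W\delta$ is elliptic. For $\alpha\in\Delta$, let $m_w(\alpha)$ be the largest order of an eigenvalue of $w$ whose eigenspace in $V_{\mathbb C}$ contains a nonzero component of $\alpha$. Define a rational coweight $\lambda_w$ by requiring, for each fundamental weight $\omega$,
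$$\langle\omega,\lambda_w\rangle=\frac14\max_{x\in W}\sum_{\alpha\in\Delta}\frac{|\langle x\omega,\alpha^\vee\rangle|}{m_w(\alpha)}.\tag{2.1}$$
It is fixed by $\delta$ (Proposition 5.1).

Let $G_{\mathbb C}$ be the complex group with the same pinned root datum as $G$, and put $e(\lambda)=\exp(2\pi\sqrt{-1}\lambda)\in T(\mathbb C)$. We write $\phi_m$ for the $m$-th cyclotomic polynomial.

**Definition 2.2.** The element $w$ is *exceptional* in the following two cases.

1. $G$ has type $C_n$, and the lengths $n_1,\dots,n_r$ of the negative cycles of $w$ do not all have the same $2$-adic valuation.
2. $G$ has type $F_4$, and $w$ has characteristic polynomial $\phi_2^2\phi_4$. This is the class $A_3+\tilde A_1$.

**Definition 2.3.** Set $t_w=e(\lambda_w)$, unless $p=2$ and $w$ is exceptional. In that situation define $t_w$ as follows.

1. In type $C_n$, choose a root of unity $\zeta$ whose order is a power of $2$ greater than $2n$. Let $t_w$ be the image in $G_{\mathbb C}$ of a diagonal element of $Sp_{2n}(\mathbb C)$ with characteristic polynomial
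$$\prod_{i=1}^r\frac{(X^{2n_i}-1)(X-\zeta)(X-\zeta^{-1})}{X^2-1}.$$
2. In type $F_4$, with roots $\pm e_i\pm e_j$, $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$, let $t_w=e(\frac12,\frac14,\frac12,\frac14)$.

Suppose $p>0$. Embed $\overline{\mathbb Q}$ in $\mathbb C$ and in an algebraic closure of the fraction field of the Witt vectors of $k$. Then each $t\in T(\mathbb C)$ of finite order has a reduction $\bar t\in T$.

Write $\delta=\delta'\delta''$, where $\delta'$ and $\delta''$ are powers of $\delta$, of order prime to $p$ and of $p$-power order respectively. For $t$ of finite order and fixed by $\delta$, set
$$s=\bar t\,\delta',\qquad H=Z_G(s)^\circ,\qquad \mathcal W=W(H)^{\delta''},\qquad Z=Z_{G_{\mathbb C}}(t\delta)^\circ .$$
Both $\mathcal W$ and the Weyl group $W(Z)\subset\mathcal W$ act on $(X_*(T)\otimes\mathbb Q)^\delta$. Let $P_t$ be the product of the positive coroots of $Z$, taken in the symmetric algebra of this space. Let $E_t$ be the span of $\mathcal W\cdot P_t$. This is Macdonald's irreducible representation [M]:
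$$E_t=j_{W(Z)}^{\mathcal W}(\mathrm{sgn}).$$

A unipotent $H$-class in $H\delta''$ is determined by its Springer representation, an irreducible representation of $\mathcal W$ (see Section 3).

**Theorem 2.4.** *Suppose $G$ is simple and $w\in W\delta$ is elliptic. Let $t=t_w$.*

*(a) If $p=0$, then $n_w$ is conjugate to $t\delta$.*

*(b) If $p>0$, then $E_t$ is the Springer representation of a unipotent element $u\in H\delta''$, and $n_w$ is conjugate to $su$.*

*(c) If $p=2$ or $w$ is not exceptional, then $\dim Z_G(n_w)$ is the number of orbits of $w$ on $\Delta$.*

*If $p=2$ and $w$ is exceptional, then (b) is false for $t=e(\lambda_w)$.*

**Remark 2.5.** Suppose $\delta=1$ and $t=e(\lambda)$. The roots of $H$ are those with $\langle\alpha,\lambda\rangle\in\mathbb Z[1/p]$, and the roots of $Z$ are those with $\langle\alpha,\lambda\rangle\in\mathbb Z$. If $p$ does not divide the order of $t$, then $E_t$ is the sign representation and $u=1$. This is the case treated in [AHN].

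By transitivity of truncated induction, $n_w$ lies in the stratum of $G$ labelled by $j_{W(Z)}^W(\mathrm{sgn})$ in [L4]. If $w$ is not exceptional, this label is independent of $p$.

## 3. Digression on Springer representations

In this section and the next, $p>0$.

Let $H$ be a connected reductive group over $k$. Let $v$ be an automorphism of $p$-power order preserving a Borel subgroup $B_H$ and a maximal torus $T_H\subset B_H$. Put $D=Hv$ and $\mathcal W=W(H)^v$. Let $\mathcal B$ be the flag variety of $H$, let $\mathcal B_x$ be the fixed locus of $x\in D$, and let
$$\pi:\widetilde D=\{(x,B')\mid B'\in\mathcal B_x\}\to D$$
be the projection. We use two known facts.

**(3.1)** For unipotent $u\in D$, the dimension of $\mathcal B_u$ is $d_u=\frac12(\dim Z_H(u)-\dim T_H^v)$. See [Sp, II.10.15].

**(3.2)** Over a dense open set, $\pi$ is a Galois covering with group $\mathcal W$. The action of $\mathcal W$ extends uniquely to the intersection complex $R\pi_*\overline{\mathbb Q}_\ell$, and hence gives an action on each $H^*(\mathcal B_x)$. For unipotent $u$, the *Springer representation*
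$$\rho_u=H^{2d_u}(\mathcal B_u)^{Z_H(u)}$$
is irreducible and determines the $H$-class of $u$. See [L1] for $v=1$, and [So], [L2] in general.

For $\chi\in X^*(T_H)$ let $\mathcal L_\chi$ be the associated line bundle on $\mathcal B$. Each $d_u$-dimensional component $Y$ of $\mathcal B_u$ has a degree polynomial
$$P_Y(\chi)=\int_Yc_1(\mathcal L_\chi)^{d_u}.$$
Let $E(u)$ be the span of these polynomials. For $v=1$ the next result is contained in [L4, 2.2]. We include a proof since we also need $v\ne1$.

**Proposition 3.3.** *The polynomials $P_Y$ depend only on the restriction of $\chi$ to $(T_H^v)^\circ$. The space $E(u)$ is stable under $\mathcal W$ and isomorphic to $\rho_u$.*

*Proof.* Let $S=\mathrm{Sym}(X^*(T_H^v)\otimes\overline{\mathbb Q}_\ell)$ and $\overline T=T_H/(1-v)T_H$. Since $\widetilde D=H\times^{B_H}B_Hv$, we have
$$H^*_H(\widetilde D)=H^*_{T_H}(T_Hv).$$
The $T_H$-orbits on $T_Hv$ are the fibres of $T_Hv\to\overline T$, and all have stabilizer $T_H^v$. The bundles $\mathcal L_{\chi-v\chi}$ are equivariantly trivial on $T_Hv$. By Leray–Hirsch,
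$$H^*_H(\widetilde D)=H^*(\overline T)\otimes S,$$
with $c_1(\mathcal L_\chi)$ corresponding to the image of $\chi$ in $S$. This gives the first assertion. The ideal $I=H^{>0}(\overline T)\otimes S$ is the kernel of restriction to any one $T_H$-orbit in $T_Hv$.

Over a dense open subset of $D$, the variety $\widetilde D$ is $H\times^{T_H}(T_Hv)^0$, with $(T_Hv)^0$ open in $T_Hv$. There $\mathcal W$ acts through $N_H(T_H)$, so it acts on the classes $c_1(\mathcal L_\chi)$ in the natural way. Hence, for $a\in S$ and $x\in\mathcal W$, the Springer action and the natural action of $x$ on $a$ differ by an element of $I$.

The complete variety $\mathcal B_u$ has finite image in $\overline T$, so $I$ restricts to zero on $\mathcal B_u$. Therefore
$$S^{d_u}\to H^{2d_u}(\mathcal B_u)$$
is $\mathcal W$-equivariant. It is nonzero, since ample bundles have positive degree. Its image is fixed by $Z_H(u)$, since it comes from $H^*(\mathcal B)$ and $H$ is connected. By (3.2) the image is $\rho_u$. The transposed map has image $E(u)$, and $\rho_u$ is self-dual. ∎

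## 4. Reduction modulo $p$

Let $K$ be a finite extension of the fraction field of the Witt vectors of $k$, which we enlarge whenever necessary. Let $R$ be its ring of integers. We regard $G,B,T,U$ and $\delta$ as defined over $\mathbb Z$, and write $\bar x$ for the reduction of an $R$-point $x$. By semicontinuity of fibre dimension,
$$\dim Z_{G_k}(\bar x)\ge\dim Z_{G_K}(x).\tag{4.1}$$

When equality holds, the class of $\bar x$ can be read off from that of $x$. If $Z$ is a Levi subgroup of $H$, the answer is the Richardson class, whose Springer representation was found by Lusztig and Spaltenstein [LS]. We need the case of an arbitrary centralizer.

**Proposition 4.2.** *Suppose $t\in T(R)$ has finite order and is fixed by $\delta$. Suppose $x\in G(R)\delta$ is conjugate to $t\delta$ over $\overline K$, and equality holds in (4.1). Then, in the notation of Section 2, $\bar x$ is conjugate to $su$, where $u\in H\delta''$ is unipotent and $\rho_u\cong E_t$.*

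*Proof.* Put $g=t\delta$. Write $g=g'g''$ and $x=x'x''$ for the decompositions into a part of order prime to $p$ and a part of $p$-power order. Then $\bar g'=s$ and $\bar g''=\delta''$.

We first move $x$ into $U(R)g$. Since $G(K)=G(R)B(K)$, after conjugating by $G(R)$ we may assume
$$x=y\tau g\tau^{-1}y^{-1},\qquad y\in U(K),\ \tau\in T(K).$$
The image $\tau\delta(\tau)^{-1}g$ of $x$ in $T(K)\delta$ is integral. Write $\tau\in\nu(\varpi)T(R)$, with $\nu$ a cocharacter and $\varpi$ a uniformizer. Then $\nu$ is fixed by $\delta$, so $\nu(\varpi)$ commutes with $g$, and we may take $\tau\in T(R)$. Conjugating by $\tau^{-1}$, we reduce to
$$x=ygy^{-1}\in U(R)g,\qquad y\in U(K).$$

The height filtration of $U(R)$ is stable under $g'$, and its quotients are $R$-modules. The order of $g'$ is invertible in $R$, so $H^1(\langle g'\rangle,U(R))$ is trivial. After a further conjugation by $U(R)$ we may therefore assume $x'=g'$. Then $y$ commutes with $g'$, and $x\in U^{g'}(R)g$.

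The identity component $\mathcal H$ of $G^{g'}$ is a reductive group scheme over $R$ [CGP, A.8], with special fibre $H$. The subgroup $B\cap\mathcal H$ is a Borel subgroup with unipotent radical $U^{g'}$. Thus $\bar x=su$, where $u=\bar x''\in H\delta''$ is unipotent.

Let $d$ be the number of positive roots of $Z$. Then
$$\dim Z_H(u)=\dim Z_{G_k}(\bar x)=\dim Z=2d+\dim T^\delta.$$
By (3.1), applied with $v=\delta''$, we get $d_u=d$.

Now regard $Z$ as a subgroup of $\mathcal H_K$. Its orbit through the base point of the flag variety of $\mathcal H_K$ is a copy of the flag variety of $Z$, and is fixed pointwise by $g$. The translate $Y$ of this orbit by $y$ is fixed pointwise by $x$. By Weyl's dimension formula, $\int_Yc_1(\mathcal L_\chi)^d$ is a nonzero constant times $P_t(\chi)$.

The closure of $Y$ in the flag scheme of $\mathcal H$ is flat and projective over $R$, and is fixed pointwise by $x$. Its special fibre gives a $d$-cycle supported on $\mathcal B_u$, with the same degree polynomial. Since $\dim\mathcal B_u=d$, this cycle is a combination of $d$-dimensional components. Hence $P_t\in E(u)$. By Proposition 3.3, $E(u)$ is irreducible, so $E_t=E(u)\cong\rho_u$. ∎

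## 5. The general case

We prove Theorem 2.4 when $p\ne2$ or $w$ is not exceptional. Choose a lift $\tilde n\in N(\mathbb Z)\delta$ of $w$, and take $n_w$ to be its image over $k$.

### 5.1. The complex group

We recall the algorithm of [AHN]. Let $0<\theta_1<\dots<\theta_r\le\pi$ be the angles for which $e^{\sqrt{-1}\theta_j}$ is an eigenvalue of $w$, and set $\theta_0=0$. Let $\Delta_j$ be the set of roots with no component in the eigenspaces for $e^{\pm\sqrt{-1}\theta_i}$, $1\le i\le j$. After conjugating $w$, every $\Delta_j$ is a standard Levi subsystem. Let $W_j$ be its Weyl group and $\rho_j^\vee$ the half sum of its positive coroots.

Put $c_j=(\theta_{j+1}-\theta_j)/2\pi$, and define
$$\lambda_r=0,\qquad \lambda_j=c_j\rho_j^\vee+\overline{\lambda_{j+1}},$$
where the bar denotes the $\Delta_j^+$-dominant $W_j$-conjugate. By [AHN, Theorem 2.2 and Lemma 5.1], $\lambda_0$ is fixed by $\delta$, and $\tilde n$ is conjugate to $e(\lambda_0)\delta$ in $G_{\mathbb C}\delta$. (The coweights of [AHN] are these multiplied by the order of $w$.)

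**Proposition 5.1.** *We have $\lambda_0=\lambda_w$.*

*Proof.* A root $\alpha$ is a rational vector, so the set of eigenvalues at which it has a nonzero component is Galois stable. The smallest angle in this set is therefore $2\pi/m_w(\alpha)$. Hence
$$\sum_{j:\ \alpha\in\Delta_j}c_j=\frac1{m_w(\alpha)}.\tag{5.2}$$

Put $h_j(\xi)=\frac14\sum_{i\ge j}c_i\sum_{\alpha\in\Delta_i}|\langle\xi,\alpha^\vee\rangle|$. We show by downward induction on $j$ that, for all $\xi\in V$,
$$\max_{x\in W_j}h_j(x\xi)=\max_{x\in W_j}\langle x\xi,\lambda_j\rangle.$$
Both sides vanish for $j=r$. For $j<r$ we may assume $\xi$ is $\Delta_j^+$-dominant. The term $i=j$ of $h_j$ is $W_j$-invariant and equals $c_j\langle\xi,\rho_j^\vee\rangle$. Applying the inductive hypothesis on each coset of $W_{j+1}$, the left side becomes
$$c_j\langle\xi,\rho_j^\vee\rangle+\max_{x\in W_j}\langle x\xi,\lambda_{j+1}\rangle=c_j\langle\xi,\rho_j^\vee\rangle+\langle\xi,\overline{\lambda_{j+1}}\rangle=\langle\xi,\lambda_j\rangle.$$
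This equals the right side, because $\lambda_j$ is $\Delta_j^+$-dominant. Now take $j=0$ and $\xi=\omega$, and use (5.2). ∎

This proves Theorem 2.4(a).

### 5.2. Two lemmas

The element $\tilde n$ permutes the root vectors of a Chevalley basis up to sign. For an orbit $O$ of $w$ on $\Delta$, let $\epsilon_O=\pm1$ be the scalar by which $\tilde n^{|O|}$ acts on the root spaces of $O$. Ellipticity gives $\sum_{\alpha\in O}\alpha=0$. So $\epsilon_O$ is unchanged when $\tilde n$ is multiplied by an element of the torus.

**Lemma 5.3.** *All the signs $\epsilon_O$ equal $1$ if and only if $w$ is not exceptional.*

*Proof.* We work over $\mathbb C$, and first show that $\epsilon_O=1$ in three situations.

(i) *$O$ consists of long roots*, where all roots are long if $\Delta$ is simply laced. The long root spaces and $\mathfrak t$ span a simply laced semisimple subalgebra. Let $Q$ be its root lattice, and let $\widehat Q$ be the central extension of $Q$ by $\{\pm1\}$ with commutator $(-1)^{(\alpha,\beta)}$. We use the construction of [FLM, Chapters 5 and 6]. The subalgebra has root vectors $X_a$, indexed by the elements $a\in\widehat Q$ lying over roots, with $X_{(-1)a}=-X_a$. The isometry $w$ lifts to an automorphism $\hat w$ of $\widehat Q$, and $X_a\mapsto X_{\hat wa}$ defines an automorphism of the subalgebra. This differs from $\mathrm{Ad}(\tilde n)$ by a torus element.

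Let $a$ lie over a root of $O$, and put $m=|O|$. Then $\hat w^ma=\epsilon_Oa$. The element $b=a\cdot\hat wa\cdots\hat w^{m-1}a$ lies over $0$, so $b=\pm1$. Therefore
$$b=\hat wb=\epsilon_O\,a^{-1}ba=\epsilon_Ob,$$
and $\epsilon_O=1$.

(ii) *$O=-O$.* Then $\tilde n^{|O|/2}$ sends $X_\alpha$ to $cX_{-\alpha}$ and $X_{-\alpha}$ to $c^{-1}X_\alpha$, for some scalar $c$. Its square fixes $X_\alpha$.

(iii) *$w$ has odd order.* Then $\tilde n$ can be chosen of odd order.

Now (i) settles the simply laced types, twisted or not. In type $B_n$ all cycles of $w$ are negative, so (ii) applies to the short roots. In types $G_2$ and $F_4$, an elliptic element that is not exceptional has odd order or has $-1$ among its powers [C], so (ii) or (iii) applies. For the exceptional class in $F_4$, the element $w$ has order $4$ and $\tilde n$ has order $8$ [AH, Theorem B]. So some $\epsilon_O$ is $-1$.

In type $C_n$, if the $n_i$ have the same $2$-adic valuation, then a power of $w$ is $-1$ and (ii) applies. Otherwise choose $n_i,n_j$ with different valuations, and let $l$ be their least common multiple. A root $e_a+e_b$, with $a$ in the $i$-th cycle and $b$ in the $j$-th, has an orbit $O$ of size $2l$. On the two corresponding blocks of the natural module, $\tilde n^{2l}$ acts by $(-1)^{l/n_i}$ and $(-1)^{l/n_j}$. These signs are opposite, so $\epsilon_O=-1$. ∎

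**Lemma 5.4.** *Suppose $x\in N\rtimes\langle\delta\rangle$. Then*
$$\dim Z_G(x)\le\dim T^x+\dim(\mathfrak g/\mathfrak t)^x,$$
*with equality if $p=0$.*

*Proof.* The orbit of $Z_G(x)$ through the base point of $G/T$ is smooth of dimension $\dim Z_G(x)-\dim T^x$. It is fixed pointwise by $gT\mapsto xgx^{-1}T$, so its tangent space lies in $(\mathfrak g/\mathfrak t)^x$. If $p=0$, then $\dim Z_G(x)=\dim\mathfrak g^x$, and $\mathfrak t$ has an $x$-stable complement in $\mathfrak g$. ∎

### 5.3. Proof of Theorem 2.4 in the general case

Suppose $p\ne2$ or $w$ is not exceptional. We claim that
$$\dim Z_G(n_w^j)=\dim\mathfrak g_{\mathbb C}^{\tilde n^j}\qquad(j\ge1).\tag{5.5}$$
The fixed space of $n_w^j$ on $\mathfrak g/\mathfrak t$ has one dimension for each orbit of $w^j$ whose sign equals $1$ in $k$. The number of such orbits is the same as over $\mathbb C$. This is clear if $p\ne2$. If $w$ is not exceptional, it follows from Lemma 5.3, since the signs for $w^j$ are powers of those for $w$. The dimension of $T^{w^j}$ is also independent of $p$. So Lemma 5.4 gives one inequality in (5.5), and (4.1) gives the other.

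By (5.5) with $j=1$ and Proposition 5.1, we can apply Proposition 4.2 to $x=\tilde n$ and $t=e(\lambda_w)$. This proves (b). Part (c) follows from (5.5) and Lemma 5.3. ∎

## 6. The exceptional case

Suppose $p=2$ and $w$ is exceptional. Equality fails in (4.1) for $\tilde n$, so we construct a different lift of $n_w$ to characteristic $0$.

**Lemma 6.1.** *Let $M\to G$ be the homomorphism, defined over $\mathbb Z$, from the simply connected group attached to a closed subsystem of $\Delta$ of full rank. Suppose $w$ is a Coxeter element of $M$, and take $n_w\in M(k)$. Let $t$ be an element of finite order in the maximal torus of $M(\mathbb C)$ such that:*

1. *no root of $M$ is trivial on $t$;*
2. *$\bar t$ is $M$-conjugate to the semisimple part of $n_w$;*
3. *$\dim Z_{G_{\mathbb C}}(t)$ is the number of orbits of $w$ on $\Delta$.*

*Then (b) and (c) of Theorem 2.4 hold for the image of $t$ in $G_{\mathbb C}$.*

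*Proof.* Steinberg's cross-section $\Sigma=\prod_iU_{\alpha_i}\dot s_i\subset M$ is defined over $\mathbb Z$, and we may take $n_w=\prod_i\dot s_i\in\Sigma(k)$. The adjoint quotient map $\chi$ of $M$ restricts to an isomorphism on $\Sigma$ over every algebraically closed field [St, Theorem 7.9]. It therefore does so over $R$.

Let $x\in\Sigma(R)$ be the point with $\chi(x)=\chi(t)$. By (1), $x$ is conjugate to $t$ over $\overline K$. By (2), $\chi(\bar x)=\chi(n_w)$, so $\bar x=n_w$. Now (4.1) and Lemma 5.4 give
$$\dim Z_{G_{\mathbb C}}(t)\le\dim Z_G(n_w)\le|\Delta/\langle w\rangle|.$$
By (3) both are equalities. Apply Proposition 4.2. ∎

**Type $C_n$.** Take $M=\prod_iSp_{2n_i}$, and let $t$ have as its $i$-th characteristic polynomial the $i$-th factor in Definition 2.3. That factor has distinct roots, which gives (1). Modulo $2$ it is $X^{2n_i}+1$, the characteristic polynomial of the $i$-th component of $n_w$. This gives (2).

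The eigenvalues $\pm1$ do not occur in $t$. So its centralizer is a product of general linear groups, of dimension half the sum of the squares of the eigenvalue multiplicities. These multiplicities are the same as those of the roots of $\prod_i(X^{2n_i}-1)$. Hence
$$\dim Z_{G_{\mathbb C}}(t)=\sum_{i,j}\gcd(n_i,n_j).$$

The $2n_i^2$ roots supported on the $i$-th cycle form $n_i$ orbits. For $i<j$, the $4n_in_j$ roots joining the $i$-th and $j$-th cycles form $2\gcd(n_i,n_j)$ orbits. This gives (3).

**Type $F_4$.** Take $M$ of type $2A_1+B_2$, with roots $\pm e_1\pm e_2$, $\pm e_3\pm e_4$, $\pm e_3$, $\pm e_4$. Its Coxeter element $w$ has characteristic polynomial $\phi_2^2\phi_4$. Let $t=e(\mu)$, with $\mu=(\frac12,\frac14,\frac12,\frac14)$.

No root of $M$ is integral on $\mu$, which gives (1). Both $t$ and $n_w$ have $2$-power order, which gives (2).

The roots of $F_4$ that are integral on $\mu$ are
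$$\pm e_1\pm e_3,\qquad\pm(e_2-e_4),\qquad\tfrac12\bigl(\pm(e_1-e_3)\pm(e_2-e_4)\bigr).$$
So $Z$ has type $B_2+A_1$ and dimension $14$. The element $w^2$ fixes exactly the $8$ roots in the span of $e_1,e_2$, and $w$ acts on them by $-1$. Thus $w$ has $8/2+40/4=14$ orbits. This gives (3).

It remains to prove the last assertion of Theorem 2.4. By Lemmas 5.3 and 5.4,
$$\dim Z_{G_{\mathbb C}}(e(\lambda_w))<|\Delta/\langle w\rangle|=\dim Z_G(n_w).$$
The class defined by $(s,E_t)$ has a centralizer of dimension $\operatorname{rank}G+2\deg P_t=\dim Z_{G_{\mathbb C}}(t)$. Indeed, $\deg P_t$ is the lowest degree in which $E_t$ occurs in the symmetric algebra [M], and for $\rho_u$ this degree is $d_u$ [L4, 2.4]. So (b) cannot hold with $t=e(\lambda_w)$. The proof of Theorem 2.4 is complete. ∎

## 7. Some applications to elliptic conjugacy classes

In this section $G$ is any connected semisimple group. The first result is due to DeBacker and Haley [DH] when the lifts are semisimple. In the classical types we follow their use of the natural module.

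**Theorem 7.1.** *In every characteristic, two elliptic elements of $W\delta$ with conjugate lifts are conjugate.*

*Proof.* We may assume $G$ is simple, and may choose its isogeny class.

*Classical types.* A direct sum of modules $k[X]/(X^{m_i}-1)$ determines the $m_i$. To see this, write $m=m'q$, with $q$ a power of $p$ and $p\nmid m'$ (take $q=1$ if $p=0$). A Jordan block of size $q$ whose eigenvalue has order $m'$ occurs for $m_i=m$, and otherwise only when $m$ divides $m_i$. Now use descending induction on $m$. For $p\neq2$ the same argument applies to $X^{m_i}+1$, using eigenvalues of order $2m'$.

Untwisted type $A$ has only one elliptic class. In type ${}^2A_{n-1}$ we take $G=PGL_n$. The elliptic classes have lifts $P\iota$, where $\iota(g)={}^tg^{-1}$ and $P$ is a permutation matrix whose cycles are odd. The class of $P\iota$ determines that of $(P\iota)^2=P^2$ in $GL_n$, since scalars cancel in the square. This determines the cycle type of $P$.

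In types $B_n$, $C_n$, $D_n$ and ${}^2D_n$, an elliptic class is determined by the lengths $n_i$ of its negative cycles. With $X$ acting as $n_w$, the natural module is $\bigoplus_ik[X]/(X^{2n_i}+1)$ in type $C_n$. In the orthogonal types it is $\bigoplus_ik[X]/(X^{2n_i}-1)$, with one extra line in type $B_n$. That line causes no ambiguity, since the rest of the module is unchanged by $X\mapsto-X$. So the $n_i$ are determined.

*Exceptional types.* Assume (5.5) applies to $w$. Since $\mathrm{Ad}(\tilde n)$ is an integer matrix of finite order, the numbers in (5.5) determine its characteristic polynomial. If $w$ is not exceptional, Lemma 5.3 shows that $\mathrm{Ad}(\tilde n)$ has the same order as $w$, and that
$$\operatorname{tr}\mathrm{Ad}(\tilde n)^j=\operatorname{tr}(w^j)+\#\{\alpha\in\Delta\mid w^j\alpha=\alpha\}.$$
Thus the class of $n_w$ determines the order and the trace of $w$.

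The table lists the traces of the elliptic classes for each order shared by more than one class. It is read off from the characteristic polynomials in [C] and [GKP]. In type $G_2$ the three orders are distinct.

| Type | Order: traces |
|---|---|
| ${}^3D_4$ | $6:\ 2,-1$ |
| $F_4$ | $6:\ 2,-1,-1;\quad 4:\ 0,-2$ |
| $E_6$ | $6:\ 1,-2$ |
| ${}^2E_6$ | $6:\ 3,0,-1,-3$ |
| $E_7$ | $6:\ 2,-1,-2,-4$ |
| $E_8$ | $30:\ 0,-1;\quad 18:\ 1,-2;\quad 12:\ 2,0,0,-1,-1,-2;\quad 10:\ 2,-3;$ |
| | $8:\ 0,-2;\quad 6:\ 4,1,0,-2,-3,-5;\quad 4:\ 0,-4$ |

Three pairs remain, together with the exceptional class in $F_4$.

In $E_8$, the classes $\phi_{12}^2$ and $\phi_4^2\phi_{12}$ have elliptic squares, of traces $4$ and $-2$. So $\operatorname{tr}\mathrm{Ad}(\tilde n)^2$ separates them.

The classes $\phi_2^2\phi_6\phi_{12}$ and $\phi_2^2\phi_4^2\phi_6$ have squares of traces $3$ and $-3$. The first class is $E_7(a_2)+A_1$, so its square fixes at least two roots. The square of the second has a two-dimensional fixed space, so it fixes at most six roots. Hence $\operatorname{tr}\mathrm{Ad}(\tilde n)^2$ is at least $5$ in one case and at most $3$ in the other.

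In $F_4$, the squares of the classes $D_4$ and $C_3+A_1$ are Coxeter elements of a long and a short $A_2$. They fix six and zero short roots respectively. Consider the $26$-dimensional Weyl module, whose weights are the $24$ short roots and $0$ twice. The element $n_w^2$ has order $3$. Its fixed space has dimension at least $6+6=12$ in the first case, and at most $8+2=10$ in the second.

Finally let $w$ be the exceptional class in $F_4$. If $p\ne2$, then (5.5) applies, and $\mathrm{Ad}(\tilde n)$ has order $8$ and trace $-2$. The only other class giving order $8$ has trace $0$. If $p=2$, every elliptic element has the same order as its lift. The two classes of order $4$ have centralizers of dimensions $14$ and $12$, by Theorem 2.4(c). ∎

Now suppose $p>0$ and $\delta$ has $p$-power order. We recall Lusztig's map $\Phi$ [L3, Theorems 1.3 and 1.14]. Let $w$ have minimal length in its class in $W\delta$. Among the unipotent classes of $G\delta$ meeting $Bn_wB$, there is one, $\Phi(w)$, which lies in the closure of all the others. If $w$ is elliptic, its centralizers have dimension $\ell(w)$.

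**Theorem 7.2.** *Suppose $w\in W\delta$ is elliptic of $p$-power order. Then $n_w$ is unipotent, and $\Psi(w)=\Phi(w)$.*

*Proof.* The $p$-part of $n_w$ is again a lift of $w$, so $n_w$ is unipotent by Lemma 1.1. Exceptional elements have even order. Hence Theorem 2.4(c) and Section 1.1 give
$$\dim Z_G(n_w)=|\Delta/\langle w\rangle|.$$

Let $d$ be the order of $w$. By [HN, Theorem 5.3], after conjugating $w$, its $d$-th power in the braid monoid is the product of the $2dc_j$-th powers of the longest elements of the groups $W_j$ of Section 5.1. Comparing lengths and using (5.2), we get
$$\ell(w)=\sum_{\alpha\in\Delta}\frac1{m_w(\alpha)}.$$
The size of the orbit of $\alpha$ is the least common multiple of the orders of the eigenvalues occurring in $\alpha$. These orders are powers of $p$, so this size is $m_w(\alpha)$. Therefore $\ell(w)=|\Delta/\langle w\rangle|$.

This length is minimal in the class of $w$. Indeed, each orbit of an elliptic element sums to zero, and so contains a positive root that is sent to a negative one.

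The class of $n_w$ meets $Bn_wB$, so its closure contains $\Phi(w)$. The two classes have the same dimension, and are therefore equal. ∎

In particular, Theorem 2.4 expresses the Springer representation of $\Phi(w)$ for these $w$ as a truncated induction of a sign character.

## 8. Non-elliptic elements

Let $n\in N\delta$ be arbitrary, with image $w\in W\delta$. Conjugate by $N$ so that a general $w$-fixed vector is dominant. Then $w\in W_J\delta$ for a $\delta$-stable set $J$ of simple roots, and $w$ is elliptic for the derived group $L'$ of the standard Levi subgroup $L_J$. The torus $A=(T^w)^\circ$ centralizes $L_J$ and is fixed by $\delta$.

Choose a lift $n_w\in L'\delta$. Since $T=A\cdot(1-w)T$, we can write
$$nn_w^{-1}=z\,\tau w(\tau)^{-1},\qquad z\in A,\ \tau\in T.$$
Let $su\in L'\delta$ be the representative of the class of $n_w$ given by Theorem 2.4 and Section 1.1, with $u=1$ if $p=0$.

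**Theorem 8.1.** *The element $n$ is conjugate to the element with semisimple part $zs$ and unipotent part $u$.*

*Proof.* We have $\tau^{-1}n\tau=zn_w$. The element $z$ is semisimple and commutes with $L'$ and with $\delta$. ∎

**Corollary 8.2.** *Suppose $p>0$ and $w\in W\delta$ has $p$-power order. The unipotent lifts of $w$ form one $T$-orbit, which lies in $\Phi(w)$. The unipotent classes of $G\delta$ that meet $N\delta$ are exactly the classes $\Phi(w)$ with $w$ of $p$-power order.*

*Proof.* By Theorem 7.2, $n_w$ is unipotent and lies in the class attached to $w$ by Lusztig's map for $L_J$. This class is contained in $\Phi(w)$ [L3, 1.4]. The element $zn_w$ is unipotent only when $z=1$. Conversely, the image in $W\delta$ of a unipotent element of $N\delta$ has $p$-power order. ∎

## 9. Examples

**Example 9.1.** Let $w$ be in the class $E_8(a_7)$, of order $12$ and characteristic polynomial $\phi_6^2\phi_{12}$. By [AHN], $\lambda_w=\frac1{12}(1,1,1,1,1,1,2,2)$ in fundamental coweights, and $Z$ has type $2A_2+A_1$.

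In type $A$, truncated induction of the sign character from a Young subgroup gives the unipotent class with the transposed partition.

- For $p=2$, the group $H$ has type $A_8$ and $W(Z)=S_3\times S_3\times S_2\times S_1$. So $u$ has Jordan type $(4,3,2)$.
- For $p=3$, the group $H$ has type $A_7+A_1$, and $W(Z)=S_3\times S_3\times S_2$ lies in the first factor. So $u$ has Jordan type $(3,3,2)$ in the first factor and is regular in the second.

In both cases the centralizer has dimension $22$, the number of orbits of $w$ on the roots.

**Example 9.2.** Let $w\in W(C_3)$ have negative cycles of lengths $2$ and $1$. For $p\ne2$ the lift is regular semisimple, with a centralizer of dimension $3$. For $p=2$ it is unipotent of Jordan type $(4,2)$, with a centralizer of dimension $5$. This is the smallest exceptional case.

**Example 9.3.** The table gives some unipotent lifts. A representation is labelled by its dimension and its lowest degree in the symmetric algebra. The entries agree with the values of $\Phi$ listed in [L5, 1.9].

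| $G$ | $w$ | $p$ | $Z$ | $E_t$ | Class of $n_w$ |
|---|---|---|---|---|---|
| $E_8$ | $\phi_2^8$ | $2$ | $D_8$ | $50_{56}$ | $4A_1$ |
| $E_8$ | $\phi_3^4$ | $3$ | $A_8$ | $175_{36}$ | $2A_2+2A_1$ |
| $E_8$ | $\phi_5^2$ | $5$ | $2A_4$ | $420_{20}$ | $A_4+A_3$ |
| $F_4$ | $\phi_2^2\phi_4$ | $2$ | $B_2+A_1$ | $16_5$ | $C_3(a_1)$ |
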